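\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{claim}{Claim}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\efxwc}{\ensuremath{\mathrm{EFX}_{\mathrm{WC}}}}
\newcommand{\eflwc}{\ensuremath{\mathrm{EFL}_{\mathrm{WC}}}}
\newcommand{\efowc}{\ensuremath{\mathrm{EF1}_{\mathrm{WC}}}}
\newcommand{\agents}{\mathcal{N}}
\newcommand{\types}{\mathcal{T}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\symd}{\mathbin{\triangle}}

\title{Fair Allocation of Goods and Chores with Copies via Deadlines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
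We consider indivisible items that come in copies, where no agent may hold two copies of one item. For this model Gafni, Huang, Lavi and Talgam-Cohen introduced a hierarchy of envy notions \emph{without commons}, $\efxwc\Rightarrow\eflwc\Rightarrow\efowc$. We settle two questions about it: (1)~which of these notions can always be satisfied; (2)~what fraction of the maximin share (MMS) $\efxwc$ guarantees. Our main result is that an $\efowc$ allocation always exists, for any number of agents, any numbers of copies, and additive values of arbitrary signs. For goods the allocation can be chosen to be SD-EF1, which answers a question of Cookson, Ebadian and Shah, and it can be drawn from an ex-ante envy-free lottery. The proof lets all agents choose from one menu of item \emph{deadlines}, set by a fixed point. The next notion up, $\eflwc$, can fail for every $n\ge4$. Finally, the MMS guarantee of $\efxwc$, previously placed between $\frac4{11}$ and $\frac25$, is exactly $\frac{10}{27}$.
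\end{abstract}

\section{Introduction}

This work studies how fairly indivisible items can be divided when each item has several copies and each agent may receive at most one of them. Seats in university courses are the standard example~\cite{Budish}. Such allocations are called \emph{exclusive}.

\medskip\noindent\textbf{Envy without commons.}
Suppose that Alice and Bob both hold a seat in a very valuable course. Envy-freeness up to one good (EF1) then says little about the rest of their bundles, because Alice can ``remove'' that seat from Bob's bundle while keeping her own. Gafni, Huang, Lavi and Talgam-Cohen~\cite{GHLT} therefore proposed to cancel the common items before comparing two bundles. Applied to EFX, EFL and EF1, this gives the notions $\efxwc$, $\eflwc$ and $\efowc$. Their duality theorem shows that these notions are preserved when a chore with $k$ copies is read as a good with $n-k$ copies, where $n$ is the number of agents.

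\medskip\noindent\textbf{Existence.}
Gafni et al.\ proved existence for leveled preferences, and named general existence of their notions as the main open problem. For $\efxwc$ the answer is now known to be negative: EFX can fail for mixed goods and chores~\cite{HSVX} and even for chores alone~\cite{HeTao}. For $\efowc$ the best general result we know of is a $\frac12$-approximation, obtained together with Pareto optimality by Cookson, Ebadian and Shah~\cite{CES}. The usual route to EF1 is blocked, since rotating bundles along an envy cycle can destroy $\efowc$~\cite{GHLT}.

\medskip\noindent\textbf{Share guarantees.}
Gafni et al.\ also showed that every $\efxwc$ allocation of goods is $\frac4{11}$-MMS, and that the constant cannot be raised above $\frac25$.

\subsection{Our Results}

\noindent\textbf{Main theorem.}
An $\efowc$ allocation always exists (Theorem~\ref{thm:main}). The numbers of agents and copies are arbitrary. Values are additive and may have any signs, so an item may even be a good for one agent and a chore for another.

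We derive this from a stronger statement that uses only rankings (Theorem~\ref{thm:ordinal}). For goods with copies there is an allocation in which, for every $\ell$, each agent holds at most one fewer of her $\ell$ favorite goods than anyone else does. This property is known as SD-EF1, and its existence for goods with copies is posed as an open question in~\cite{CES}. We obtain a lottery over such allocations that is exactly envy-free in expectation.

\medskip\noindent\textbf{Deadlines.}
Give each item a deadline, and let every agent consume fractions of items at unit speed, in any order, taking at most one unit of each item and meeting all deadlines. All agents face the same menu, so there is no envy, and Brouwer's theorem supplies deadlines that clear the market. The difficulty is rounding. An agent's bundle must be rounded along her own ranking, to protect her, and also along the order of deadlines, to protect everyone else. The key observation is that these two orders \emph{coincide} on the items that she holds fractionally. One network flow then rounds all bundles together.

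\medskip\noindent\textbf{The rest of the hierarchy.}
The main theorem cannot be moved up the hierarchy. An adaptation of an example from~\cite{HSVX} has no $\eflwc$ allocation, for each $n\ge4$ (Proposition~\ref{prop:efl}). We also determine the MMS guarantee of $\efxwc$: it is $\frac{10}{27}$, and no larger constant is valid (Theorem~\ref{thm:mms}). Table~\ref{tab:summary} collects these results.

\begin{table}[h]
\centering
\begin{tabular}{lccc}
\toprule
 & $\efxwc$ & $\eflwc$ & $\efowc$\\
\midrule
Always exists? & no \cite{HSVX,HeTao} & no (Prop.~\ref{prop:efl}) & \textbf{yes} (Thm.~\ref{thm:main})\\
MMS guarantee & $\mathbf{10/27}$ (Thm.~\ref{thm:mms}) & $1/3$ \cite{GHLT} & at most $1/n$ \cite{ABM,GHLT}\\
\bottomrule
\end{tabular}
\caption{Goods with copies. Each notion implies the one to its right.}
\label{tab:summary}
\end{table}

\subsection{Additional Related Literature}

\noindent\textbf{Restricted allocations.}
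Copies are a special case of the cardinality constraints of Biswas and Barman~\cite{BB}, under which plain EF1 allocations of goods exist. Their guarantee allows the removed good to be common to both bundles. For goods with copies, Cookson et al.~\cite{CES} give lotteries that are ex-ante envy-free and Pareto optimal, and ex-post envy-free up to adding one good and removing another. They also show that SD-EF1 is unattainable under general cardinality constraints, so Theorem~\ref{thm:ordinal} does not extend to that model.

\medskip\noindent\textbf{Random assignment.}
Our deadlines play the role of the exhaustion times in the probabilistic serial rule~\cite{BM,Kojima}, which has to be modified here (Example~\ref{ex:eating}). Clearing a common menu by a fixed point is the idea behind pseudo-markets~\cite{HZ,Budish}. Our demand is the greedy rule of Edmonds~\cite{Edmonds}, and the flow rounding is that of Budish, Che, Kojima and Milgrom~\cite{BCKM}. For goods without copies, Aziz, Freeman, Shah and Vaish~\cite{AFSV} round probabilistic serial to SD-EF1 allocations, and Theorem~\ref{thm:ordinal} extends their existence result to copies. For mixed goods and chores without copies, see~\cite{ACIW} on EF1 and~\cite{BoBWmixed} on lotteries.

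\medskip\noindent\textbf{MMS guarantees of EFX.}
Without copies, Amanatidis, Birmpas and Markakis~\cite{ABM} proved that EFX implies $\frac47$-MMS. Qin~\cite{Qin} recently found the exact constant $\frac{10}{17}$, using the analysis of selfish machine covering by Chen, Epstein, Kleiman and van Stee~\cite{CEKS}. Section~\ref{sec:mms} takes its weight function and its pattern of item values from these two papers. What we add there is the treatment of copies, which raises the worst-case ratio from $\frac{17}{10}$ to $1+\frac{17}{10}$.

\section{Preliminaries}

\noindent\textbf{Our model.}
There is a set $\agents$ of $n$ agents and a set $\types$ of $m\ge1$ item types. Type $t$ has $k_t\in\{0,\dots,n\}$ copies. Agent $i$ has a value $v_i(t)\in\mathbb R$ for each type. For any vector $x\in\mathbb R^{\types}$, including a valuation, we write $x(S)=\sum_{t\in S}x(t)$. We speak of \emph{goods} when all values are nonnegative.

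\begin{definition}
An (exclusive) \textbf{allocation} is a tuple $\A=(A_i)_{i\in\agents}$ of subsets of $\types$ in which each type $t$ belongs to exactly $k_t$ of the sets.
\end{definition}

\noindent\textbf{Fairness notions for goods and chores.}
The following are the definitions used in~\cite{GHLT}.

\begin{definition}\label{def:goods}
Let $\A$ be an allocation of goods. For agents $i,j$ write $X=A_i\setminus A_j$ and $Y=A_j\setminus A_i$. The allocation is:
\begin{itemize}
\item $\efxwc$ if for all $i,j$ and all $g\in Y$ we have $v_i(X)\ge v_i(Y\setminus\{g\})$;
\item $\eflwc$ if for all $i,j$, either $|Y|\le1$ or some $g\in Y$ has $v_i(X)\ge\max\{v_i(g),v_i(Y\setminus\{g\})\}$;
\item $\efowc$ if for all $i,j$, either $Y=\emptyset$ or some $g\in Y$ has $v_i(X)\ge v_i(Y\setminus\{g\})$;
\item $\alpha$-MMS if $v_i(A_i)\ge\alpha\cdot\max_{\B}\min_j v_i(B_j)$ for all $i$, where $\B$ ranges over exclusive allocations.
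\end{itemize}
\end{definition}

For values of arbitrary signs we use the without-commons version of EF1 as defined in~\cite{ACIW}. It agrees with the notion of~\cite{GHLT} for goods and for chores.

\begin{definition}\label{def:signed}
An allocation $\A$ is $\efowc$ if for all $i,j$, either $v_i(A_i)\ge v_i(A_j)$, or some $t$ in the symmetric difference $A_i\symd A_j$ satisfies $v_i(A_i\setminus\{t\})\ge v_i(A_j\setminus\{t\})$.
\end{definition}

Equivalently, for all $i,j$,
\begin{equation}\label{eq:delta}
\sum_{t\in\types}\delta^{ij}_t\le\max\Big\{0,\ \max_{t\in\types}\delta^{ij}_t\Big\},
\qquad\text{where}\quad
\delta^{ij}_t=v_i(t)\big(\mathbf 1[t\in A_j]-\mathbf 1[t\in A_i]\big).
\end{equation}

\begin{definition}
A \textbf{ranking profile} gives each agent $i$ a set $P_i\subseteq\types$ of \emph{acceptable} types and a strict linear order $\succ_i$ on $P_i$, such that each type $t$ is acceptable to at least $k_t$ agents. A \textbf{top set} of $i$ is a set $\{g\in P_i: g\succeq_i t\}$ with $t\in P_i$. An allocation is \textbf{SD-EF1} if $|A_i\cap S|\ge|A_j\cap S|-1$ for all $i,j$ and every top set $S$ of $i$.
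\end{definition}

For goods one may take $P_i=\types$, which gives the usual notion of SD-EF1. Acceptable sets are needed only to handle signs.

\section{$\eflwc$ for Goods with Copies}

We first show that $\efowc$ is the only notion in the hierarchy that can be guaranteed. For $n=4$, the next example is the instance of Hosseini, Sikdar, Vaish and Xia~\cite{HSVX} with its chores turned into goods, and the proof follows theirs.

\begin{example}\label{ex:efl}
Split $n\ge4$ agents into groups $N_1,N_2$, each of size at least two. There is a good $g$ with one copy, and there are two disjoint sets $C_1,C_2$ of $n-1$ goods each, with $n-1$ copies per good. An agent in $N_a$ ranks $C_a$ above $g$, and $g$ above $C_{3-a}$. Her values are distinct powers of two, consistent with this ranking.
\end{example}

\begin{prop}\label{prop:efl}
For every $n\ge4$, the instance of Example~\ref{ex:efl} has no $\eflwc$ allocation.
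\end{prop}

\begin{proof}
Suppose that $\A$ is $\eflwc$. Agent $i$ envies $j$ exactly when her best good in $A_i\symd A_j$ lies in $A_j$. That good is then worth more than all of $A_i\setminus A_j$, so $\eflwc$ forces $|A_j\setminus A_i|\le1$.

Let $h$ be the holder of $g$, and assume by symmetry that $h\in N_1$. Let $E_i=(C_1\cup C_2)\setminus A_i$. The sets $E_i$ partition $C_1\cup C_2$. For $i\ne j$, the set $A_j\setminus A_i$ equals $E_i$, with $g$ added if $j=h$. Hence an agent $i$ who envies someone has $|E_i|\le1$, and an agent $i$ who envies $h$ has $E_i=\emptyset$. Moreover, if some $i\neq h$ has $E_i=\emptyset$, then $|E_j|\le 1$ for all $j\ne h$, because any such $j$ with $E_j\ne\emptyset$ envies $i$.

Suppose first that $E_h$ meets $C_1$. Since $|C_1|<n$, some $E_j$ is disjoint from $C_1$, and $h$ envies this $j$. So $E_h$ is a single good of $C_1$. An agent $i\in N_2$ prefers $g$ to that good, so she envies $h$ and $E_i=\emptyset$. Now every $E_j$ has size at most one, which is impossible because $|C_1\cup C_2|=2n-2>n$.

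Otherwise $E_h\subseteq C_2$. Any $i\in N_1\setminus\{h\}$ then envies $h$, so $E_i=\emptyset$. The $n-1$ goods of $C_1$ must be covered by the $n-2$ sets $E_j$ with $j\ne h,i$, each of size at most one. This is again impossible.
\end{proof}

\section{Existence of $\efowc$}\label{sec:existence}

In this section we construct a fractional allocation, round it, and then translate from rankings to values. A ranking profile is fixed until Section~\ref{sub:values}.

\subsection{A Menu of Deadlines}

\begin{definition}[Menu and demand]
Let $d\in[0,m]^{\types}$ be a vector of \textbf{deadlines}. Write $D_s=\{t\in\types:d_t\le s\}$ for $s\ge0$, and $\bar d(U)=\max_{t\in U}d_t$ for nonempty $U\subseteq\types$. The \textbf{menu} is
\begin{align*}
Q(d)&=\{x\in[0,1]^{\types}: x(D_s)\le s\text{ for all }s\ge0\}\\
&=\{x\in[0,1]^{\types}: x(U)\le\bar d(U)\text{ for all nonempty }U\subseteq\types\}.
\end{align*}
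The \textbf{demand} $x_i$ of agent $i$ is zero outside $P_i$. On $P_i$ it is defined from her best type downwards by
\begin{equation}\label{eq:demand}
x_i(t)=\min\Big\{1,\ \min_{U\ni t}\Big(\bar d(U)-\sum_{g\in U\cap P_i,\ g\succ_i t}x_i(g)\Big)\Big\}.
\end{equation}
\end{definition}

The two descriptions of $Q(d)$ agree because $U\subseteq D_{\bar d(U)}$, and $\bar d(D_s)\le s$ whenever $D_s\neq\emptyset$. Rule~\eqref{eq:demand} starts from the zero vector and raises one coordinate at a time as far as the menu allows. By induction, each coordinate is nonnegative and each intermediate vector lies in $Q(d)$. In particular, $x_i\in Q(d)$.

\begin{example}\label{ex:eating}
There are three agents, two copies of $a$, and one copy each of $b$ and $c$. Agent~1 ranks $a\succ b\succ c$, and agents 2 and 3 rank $b\succ c\succ a$. Suppose that each agent eats her best available type at unit speed, up to one unit per type. Then agent~1 receives only $a$, while each of the others receives half of every type. Agent~1 is envious if her three values are close.

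With deadlines $(d_a,d_b,d_c)=(\frac43,\frac13,\frac56)$, the demands are instead $x_1=(1,\frac13,0)$ and $x_2=x_3=(\frac12,\frac13,\frac12)$, and they use up the supply exactly. Here agent~1 can start with $b$ and still finish $a$ on time.
\end{example}

\begin{prop}[Market clearing]\label{prop:clear}
There is $d\in[0,m]^{\types}$ whose demands satisfy $\sum_{i}x_i(t)=k_t$ for all $t$.
\end{prop}

\begin{proof}
By~\eqref{eq:demand} and induction along $\succ_i$, each $x_i(t)$ is continuous in $d$. Hence so is the total demand $z_t(d)=\sum_i x_i(t)$.

If $d_t=0$, the choice $U=\{t\}$ gives $x_i(t)=0$ for all $i$, so $z_t(d)=0\le k_t$. If $d_t=m$, every term of the inner minimum in~\eqref{eq:demand} is at least $m-(m-1)=1$. Then $x_i(t)=1$ whenever $t\in P_i$, so $z_t(d)\ge k_t$.

By Brouwer's theorem, the map $\Phi:[0,m]^{\types}\to[0,m]^{\types}$ given by
\[
\Phi(d)_t=\min\big\{m,\ \max\{0,\ d_t+k_t-z_t(d)\}\big\}
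\]
has a fixed point $d$. If $0<d_t<m$, then $\Phi(d)_t=d_t$ gives $z_t(d)=k_t$. If $d_t=0$ it gives $z_t(d)\ge k_t$, and if $d_t=m$ it gives $z_t(d)\le k_t$. In both boundary cases we proved the reverse inequality above.
\end{proof}

\begin{prop}[Properties of demand]\label{prop:demand}
For any deadlines $d$ and any agent $i$:
\begin{enumerate}
\item If $t\succ_i g$, $x_i(t)<1$ and $x_i(g)>0$, then $d_t<d_g$.
\item For every top set $S$ of $i$ there is $s\ge0$ with $x_i(S)=s+|S\setminus D_s|$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $t\in P_i$ have $x_i(t)<1$. Let $U\ni t$ attain the inner minimum in~\eqref{eq:demand}, and put $s=\bar d(U)\ge d_t$ and $U'=\{g\in U\cap P_i:g\succeq_i t\}$. Then $x_i(U')=s$. Since $U'\subseteq D_s$ and $x_i(D_s)\le s$, we obtain
\begin{equation}\label{eq:tight}
x_i(D_s)=s,\qquad\text{and every $g\in D_s$ with $x_i(g)>0$ satisfies $g\succeq_i t$.}
\end{equation}

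(1) By~\eqref{eq:tight} the given $g$ is not in $D_s$, so $d_g>s\ge d_t$.

(2) If $x_i$ equals $1$ throughout $S$, then no type in $S$ has deadline $0$, and $s=0$ works. Otherwise, among the types $t\in S$ with $x_i(t)<1$ choose one with the latest deadline, and take $s\ge d_t$ as in~\eqref{eq:tight}. Since $S$ is a top set containing $t$, \eqref{eq:tight} gives $x_i(S\cap D_s)=x_i(D_s)=s$. By the choice of $t$, $x_i$ equals $1$ on $S\setminus D_s$.
\end{proof}

\subsection{A Theorem for Ordinal Preferences}

\begin{theorem}\label{thm:ordinal}
For every ranking profile there is a lottery over exclusive allocations $\A$, with $A_i\subseteq P_i$ for all $i$, such that:
\begin{enumerate}
\item[(a)] $\E|A_i\cap S|\ge\E|A_j\cap S|$ for all $i,j$ and every top set $S$ of $i$;
\item[(b)] every allocation in the support is SD-EF1;
\item[(c)] for every $\A$ in the support and every exclusive allocation $\B\ne\A$, some agent $i$ has a top set $S$ with $B_i\cap S\subsetneq A_i\cap S$.
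\end{enumerate}
\end{theorem}

\begin{proof}
Take the deadlines and demands of Proposition~\ref{prop:clear}. Let $F_i=\{t:0<x_i(t)<1\}$, and list it as $f_{i,1}\succ_i\dots\succ_i f_{i,r_i}$. A \emph{prefix} of $F_i$ is a set $\{f_{i,1},\dots,f_{i,\ell}\}$ with $0\le\ell\le r_i$. By Proposition~\ref{prop:demand}(1), deadlines strictly increase along this list. Therefore
\begin{equation}\label{eq:prefix}
\text{every top set of $i$, and also every set $D_s$, meets $F_i$ in a prefix of $F_i$.}
\end{equation}

\begin{claim}\label{claim:round}
There is a lottery over exclusive allocations with $\Pr[t\in A_i]=x_i(t)$ for all $i,t$, in which every allocation in the support satisfies
\[
\lfloor x_i(W)\rfloor\le|A_i\cap W|\le\lceil x_i(W)\rceil
\]
for every agent $i$ and every $W\subseteq\types$ that meets $F_i$ in a prefix.
\end{claim}

\begin{proof}
Build a network with a root $\rho$, a node for each type, and a node $(i,\ell)$ for each agent $i$ and $1\le\ell\le r_i$. Its arcs and their flows are:
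\begin{itemize}
\item $(i,\ell+1)\to(i,\ell)$, with flow $x_i(\{f_{i,1},\dots,f_{i,\ell}\})$, where $(i,r_i+1)$ stands for $\rho$;
\item $(i,\ell)\to f_{i,\ell}$, with flow $x_i(f_{i,\ell})$;
\item $t\to\rho$, with flow $k_t-|\{i:x_i(t)=1\}|$, which is an integer.
\end{itemize}
Flow is conserved at the nodes $(i,\ell)$ by construction, and at the type nodes by market clearing. It is then conserved at $\rho$ as well, so we have a circulation. Bound each arc below and above by the floor and the ceiling of its flow. A polytope of circulations with integer bounds has integral vertices. So our circulation is a convex combination of integral circulations within these bounds.

Given one of them, let $A_i$ consist of the types with $x_i(t)=1$ and of those $f_{i,\ell}$ whose arc $(i,\ell)\to f_{i,\ell}$ carries one unit. Conservation at node $t$ shows that exactly $k_t$ agents receive $t$. Conservation at $(i,1),\dots,(i,\ell)$ shows that $|A_i\cap\{f_{i,1},\dots,f_{i,\ell}\}|$ is the flow entering $(i,\ell)$, so it obeys the rounded bounds of that arc. Outside $F_i$, the indicator of $A_i$ equals $x_i$. This proves the displayed inequalities. The coefficients of the convex combination define a lottery with the stated marginals.
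\end{proof}

We show that this lottery works. It has $A_i\subseteq P_i$ because $x_i$ vanishes outside $P_i$. Fix agents $i,j$ and a top set $S$ of $i$, and let $s$ be given by Proposition~\ref{prop:demand}(2).

(a) Since $x_j\in Q(d)$,
\[
x_j(S)\le x_j(D_s)+|S\setminus D_s|\le s+|S\setminus D_s|=x_i(S).
\]

(b) By~\eqref{eq:prefix}, Claim~\ref{claim:round} applies to agent $j$ with $W=D_s$, and to agent $i$ with $W=S$. Hence
\[
|A_j\cap S|\le|A_j\cap D_s|+|S\setminus D_s|
\le\lceil s\rceil+|S\setminus D_s|
=\lceil x_i(S)\rceil
\le|A_i\cap S|+1.
\]

(c) Among the types whose sets of holders differ in $\A$ and $\B$, let $t$ have the earliest deadline. Both allocations give $t$ to $k_t$ agents, so some agent $i$ has $t\in A_i\setminus B_i$. In particular $x_i(t)>0$. Let $S=\{g\in P_i:g\succeq_i t\}$. A type $g\in S\cap(B_i\setminus A_i)$ would have $g\succ_i t$ and $x_i(g)<1$. Proposition~\ref{prop:demand}(1) would then give $d_g<d_t$, contrary to the choice of $t$. So $B_i\cap S\subseteq(A_i\cap S)\setminus\{t\}$.
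\end{proof}

\begin{corollary}
Every instance of goods with copies has an SD-EF1 allocation. Its bundle sizes differ by at most one. If each agent values every good above all her lower-ranked goods combined, the allocation can also be chosen to be Pareto optimal.
\end{corollary}

\begin{proof}
Take $P_i=\types$ and rank by value, breaking ties arbitrarily. The first two statements follow from (b), the second with $S=\types$. Under the last hypothesis, the agent provided by (c) strictly prefers $A_i$ to $B_i$.
\end{proof}

\subsection{From Rankings to Goods and Chores}\label{sub:values}

We can now prove the main theorem. Its first step is the duality of~\cite{GHLT}, applied to only some of the types.

\begin{theorem}\label{thm:main}
For any number of agents, any numbers of copies $k_t\le n$, and any additive valuations $v_i:\types\to\mathbb R$, there is an exclusive $\efowc$ allocation. Moreover, there is a lottery over such allocations with $\E\,v_i(A_i)\ge\E\,v_i(A_j)$ for all $i,j$.
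\end{theorem}

\begin{proof}
Let $R$ be the set of types $t$ for which fewer than $k_t$ agents have $v_i(t)\ge0$. For each $t\in R$, replace $k_t$ by $n-k_t$ and every $v_i(t)$ by $-v_i(t)$. The map $A_i\mapsto A_i\symd R$ is a bijection between the allocations of the two instances. It preserves every $\delta^{ij}_t$ in~\eqref{eq:delta}, since for $t\in R$ both factors change sign. It therefore preserves $\efowc$ and all differences $v_i(A_j)-v_i(A_i)$. Each $t\in R$ had negative value for more than $n-k_t$ agents. So we may assume that every type $t$ has nonnegative value for at least $k_t$ agents.

Let $P_i=\{t:v_i(t)\ge0\}$, ranked by decreasing value with ties broken arbitrarily. This is a ranking profile, and we take the lottery of Theorem~\ref{thm:ordinal}.

Fix an allocation in its support and agents $i,j$. Put $X=A_i\setminus A_j\subseteq P_i$ and $Y=(A_j\setminus A_i)\cap P_i$. Types outside $P_i$ have negative value, so
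\[
v_i(A_j)-v_i(A_i)\le v_i(Y)-v_i(X).
\]
If $Y=\emptyset$, there is no envy. Otherwise list $Y$ as $g_1\succ_i\dots\succ_i g_q$, and list $X$ as $h_1\succ_i h_2\succ_i\cdots$. Common types cancel in the SD-EF1 inequality, so $|X\cap S|\ge|Y\cap S|-1$ for every top set $S$ of $i$. For $1\le\ell<q$, apply this to the top set ending at $g_{\ell+1}$. It shows that $h_\ell$ exists and that $h_\ell\succ_i g_{\ell+1}$. Summing over $\ell$, and using $v_i\ge0$ on $X$, we get $v_i(X)\ge v_i(Y\setminus\{g_1\})$. Thus $v_i(A_i)\ge v_i(A_j\setminus\{g_1\})$ with $g_1\in A_j\setminus A_i$, as $\efowc$ requires.

Finally, on $P_i$ the vector $v_i$ is a nonnegative combination of indicators of top sets. Part (a) of Theorem~\ref{thm:ordinal} then gives $\E\,v_i(A_i)\ge\E\,v_i(A_j\cap P_i)\ge\E\,v_i(A_j)$.
\end{proof}

\section{MMS Approximations}\label{sec:mms}

We return to goods and determine the guarantee of $\efxwc$. For the upper bound we combine a variant of the value pattern of~\cite{CEKS} with the bundles $\{x,H\}$ from the $\frac25$ example of~\cite{GHLT}.

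\begin{example}[$\efxwc$ guarantees no more than $\frac{10}{27}$-MMS]\label{ex:mms}
Fix $L\ge1$ and let $b_\ell=\frac15\cdot4^{-\ell}$. All values below are those of one agent $i$. Start with the following bundles of distinct single-copy goods:
\begin{itemize}
\item for $0\le\ell<L$, take $6\cdot10^\ell$ triples with values $\frac12+b_\ell,\ \frac12-b_\ell,\ \frac12-b_\ell$;
\item take $2\cdot10^L$ triples with values $\frac12,\frac12,\frac12$;
\item for $0\le\ell<L$, take $12\cdot10^\ell$ sextuples, each with one good of value $\frac15+b_\ell$ and five goods of value $\frac15-b_{\ell+1}$.
\end{itemize}
Each bundle is worth exactly $1$ after its cheapest good is removed, since $b_\ell=4b_{\ell+1}$. The same goods can be rearranged into groups, each worth at least $\frac7{10}-b_L$:
\begin{center}
\begin{tabular}{lll}
\toprule
Values in a group & Number of groups & Range\\
\midrule
$\frac12+b_0$ & $6$ & \\[2pt]
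$\frac12-b_\ell,\ \frac15+b_\ell$ & $12\cdot10^\ell$ & $0\le\ell<L$\\[2pt]
$\frac12+b_\ell,\ \frac15-b_\ell$ & $6\cdot10^\ell$ & $1\le\ell<L$\\[2pt]
$\frac12,\ \frac15-b_L$ & $6\cdot10^L$ & \\
\bottomrule
\end{tabular}
\end{center}
Let $K$ be the number of groups. Every group has one good from a triple, and all but six have one good from a sextuple. So there are $K/3$ triples and $K/6-1$ sextuples. Add $K/2$ bundles, each with two new single-copy goods of value $1$. This makes $K-1$ bundles in all.

Now add a good $x$ of value $1$ with $K$ copies, and a good $H$ of value $3$ with $K-1$ copies. There are $n=2K-1$ agents. Agent $i$ receives $\{x\}$, another $K-1$ agents receive $\{x,H\}$, and the last $K-1$ agents receive the bundles above. Every agent other than $i$ values her own types at $1$ and all other types at $0$, so she envies nobody. Agent $i$ satisfies the $\efxwc$ condition toward $\{x,H\}$, because only $H$ is left once $x$ is cancelled. She satisfies it toward the other bundles because they are worth at most $1$ after any removal.

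So the allocation is $\efxwc$ and gives $i$ value $1$. However, $i$ can form $K-1$ bundles $\{H\}$, and $K$ bundles that each consist of $x$, one single-copy good of value $1$, and one group. Her maximin share is thus at least $\frac{27}{10}-b_L$, which tends to $\frac{27}{10}$ as $L\to\infty$.
\end{example}

\begin{theorem}\label{thm:mms}
For goods with copies, every $\efxwc$ allocation is $\frac{10}{27}$-MMS. No larger constant is valid for all numbers of agents.
\end{theorem}

\begin{proof}
The second statement is Example~\ref{ex:mms}. For the first, we use the weight function of~\cite{CEKS},
\[
w(y)=\min\Big\{\frac12,\ \frac{y}{1+\min\{y,1-y\}}\Big\},\qquad y\in[0,1].
\]
It equals $\frac y{1+y}$ on $[0,\frac12]$, $\frac y{2-y}$ on $[\frac12,\frac23]$, and $\frac12$ on $[\frac23,1]$. The two properties that we need are known~\cite{CEKS,Qin}, and we prove them for completeness.

\begin{claim}\label{claim:weight}
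Let $Z$ be a finite multiset of numbers in $[0,1]$, with sum $\sigma$ and weight $w(Z)=\sum_{y\in Z}w(y)$.
\begin{enumerate}
\item If $|Z|\ge2$ and $\sigma-\min Z\le1$, then $w(Z)\le1$.
\item If $\sigma\ge\frac{17}{10}$, then $w(Z)\ge1$.
\end{enumerate}
\end{claim}

\begin{proof}
(1) If $|Z|=2$, use $w\le\frac12$. Otherwise let $p=\min Z$. Every $y\in Z$ has at least two other elements beside it, so $y+2p\le\sigma\le1+p$. Hence $\min\{y,1-y\}\ge p$, and $w(Z)\le\sigma/(1+p)\le1$.

(2) Call $y$ \emph{large} if $y>\frac23$. Two large elements already have weight $1$. If no element is large, then $w(y)\ge\frac23y$ gives $w(Z)\ge\frac{17}{15}$. So suppose that exactly one is large. The others sum to at least $\frac7{10}$, and we must show that they weigh at least $\frac12$. We have
\[
w(y)\ge\tfrac56y\quad\text{on }[0,\tfrac15],\qquad
w(y)\ge\max\big\{\tfrac59y+\tfrac1{18},\ \tfrac56y-\tfrac1{12}\big\}\quad\text{on }[\tfrac15,\tfrac23].
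\]
To see the second bound, note that both lines pass through $(\frac12,\frac13)$. On $[\frac15,\frac12]$ the first line is the higher one, and it is the chord of the concave function $w$. On $[\frac12,\frac23]$ the slope of $w$ is at least $\frac89$, which exceeds both slopes.

If at most one of the non-large elements exceeds $\frac15$, they weigh at least $\frac56\cdot\frac7{10}-\frac1{12}=\frac12$. Otherwise they weigh at least $\frac59\cdot\frac7{10}+\frac2{18}=\frac12$.
\end{proof}

Let $\A$ be $\efxwc$ and fix an agent $i$. By scaling, it suffices to show that if $v_i(A_i)\le1$, then her maximin share is less than $\frac{27}{10}$. (If $v_i(A_i)=0$, this applies to every positive multiple of $v_i$, so the share is $0$.) For $j\ne i$ let $Y_j=A_j\setminus A_i$. Then
\begin{equation}\label{eq:local}
v_i(Y_j\setminus\{g\})\le v_i(A_i\setminus A_j)\le1\qquad\text{for all }g\in Y_j.
\end{equation}
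In particular, if $|Y_j|\ge2$, then each good in $Y_j$ has value at most $1$.

Regard the copies as distinct objects, and assign each a weight according to where it lies in $\A$. Every copy of a type in $A_i$ has weight $0$. The copy of $g\in Y_j$ held by $j$ has weight $1$ if $|Y_j|=1$, and weight $w(v_i(g))$ otherwise. By~\eqref{eq:local} and Claim~\ref{claim:weight}(1), each $A_j$ has weight at most $1$, while $A_i$ has weight $0$. The total weight is therefore at most $n-1$.

Any exclusive allocation $\B$ distributes the same objects among $n$ bundles, so some $B_j$ has weight less than $1$. This bundle contains no copy of weight $1$, and Claim~\ref{claim:weight}(2) gives $v_i(B_j\setminus A_i)<\frac{17}{10}$. By exclusivity it contains at most one copy of each type in $A_i$, and these are together worth at most $v_i(A_i)\le1$. Hence $v_i(B_j)<\frac{27}{10}$.
\end{proof}

\section{Discussion}

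We have shown that $\efowc$ can always be met, that it is the only notion in the hierarchy of~\cite{GHLT} with this property, and that the MMS guarantee of $\efxwc$ is exactly $\frac{10}{27}$.

Our existence proof does not give a polynomial-time algorithm. Once market-clearing deadlines are known, the demands and the rounding are easy to compute, but we obtain the deadlines from Brouwer's theorem. The complexity of finding an $\efowc$ or SD-EF1 allocation is left open. The efficiency guarantee in Theorem~\ref{thm:ordinal}(c) is only ordinal, and we do not resolve whether $\efowc$ is compatible with Pareto optimality for all additive valuations. Finally, Example~\ref{ex:efl} needs four agents and a single-copy good, so it does not decide $\eflwc$ for three agents, or EFL for chores alone.

\end{document}
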